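\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\newcommand\bbP{\mathbb{P}}
\newcommand\D{\mathbb{D}}
\newcommand\Kato{\mathbb{K}_{d,\alpha-1}}
\newcommand\bfQ{\mathbf{Q}}
\newcommand\F{\mathcal{F}}
\newcommand\sL{\mathcal{L}}
\newcommand\e{\mathrm{e}}
\newcommand\im{\mathrm{i}}
\newcommand\rd{\,\mathrm{d}}
\newcommand\id{\mathbf{1}}

\begin{document}

\title{\bf A Short Proof of Existence and Uniqueness\\ for Stable Processes with Kato Class Drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Y$ be a rotationally symmetric $\alpha$-stable process on $\R^d$, where $d\ge1$ and $1<\alpha<2$, and let $b$ be a vector field in the Kato class $\Kato$. Chen and Wang proved that the equation $\mathrm{d}X_t=\mathrm{d}Y_t+b(X_t)\rd t$ and its martingale problem are well-posed for every starting point. We give a short proof that uses no fundamental solution, heat kernel estimate or L\'evy system for the perturbed process. The fundamental theorem of calculus gives a formula for the potential density of $X$. Existence and uniqueness then both come from one contraction on a weighted $L^1$ space.
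\end{abstract}

\section{Introduction}\label{S:1}

Fix $d\ge1$ and $\alpha\in(1,2)$. All functions on $\R^d$ are Borel, all filtrations satisfy the usual conditions, and rcll means right continuous with left limits. An adapted rcll process $Y$ in $\R^d$ with $Y_0=0$ is a rotationally symmetric $\alpha$-stable process, or a \emph{stable process} for short, if
\begin{equation}\label{e:stable}
\E\big[\e^{\im\xi\cdot(Y_t-Y_s)}\,\big|\,\F_s\big]=\e^{-(t-s)|\xi|^\alpha},
\qquad \xi\in\R^d,\ 0\le s\le t.
\end{equation}
In particular, $Y_t-Y_s$ is independent of $\F_s$. The generator of $Y$ acts on $f\in C_b^2(\R^d)$ by
\begin{equation}\label{e:gen}
\Delta^{\alpha/2}f(y)=\int_{\R^d}\big(f(y+z)-f(y)-\nabla f(y)\cdot z\,\id_{\{|z|\le1\}}\big)\frac{c_{d,\alpha}}{|z|^{d+\alpha}}\rd z,
\end{equation}
where $c_{d,\alpha}$ is chosen so that $\e^{\im\xi\cdot y}$ is an eigenfunction with eigenvalue $-|\xi|^\alpha$.

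\begin{defn}
The Kato class $\Kato$ consists of the functions $h:\R^d\to\R$ for which
\[
M_h(\rho):=\sup_{z\in\R^d}\int_{|y-z|<\rho}\frac{|h(y)|}{|y-z|^{d+1-\alpha}}\rd y
\]
tends to $0$ as $\rho\downarrow0$.
\end{defn}

This class is a vector space and contains the constants. From now on $b:\R^d\to\R^d$ is a vector field with $|b|\in\Kato$, and we study the stochastic differential equation (SDE)
\begin{equation}\label{e:sde}
X_t=X_0+Y_t+\int_0^t b(X_s)\rd s,\qquad t\ge0 .
\end{equation}
A \emph{weak solution} is a pair $(X,Y)$ of adapted rcll processes on some filtered probability space such that $Y$ is a stable process and, almost surely, the integral in \eqref{e:sde} converges absolutely and \eqref{e:sde} holds for all $t$. We often omit $Y$ from the notation.

Put $\sL^b:=\Delta^{\alpha/2}+b\cdot\nabla$. Write $\D$ for the Skorokhod space of rcll paths from $[0,\infty)$ to $\R^d$. A probability measure $\bfQ$ on $\D$ \emph{solves the martingale problem} for $(\sL^b,C_c^\infty(\R^d))$ from $x$ if the coordinate process $X$ has the following properties under $\bfQ$. It starts at $x$, and for each $f\in C_c^\infty(\R^d)$ the integrals $\int_0^t|\sL^bf(X_s)|\rd s$ are a.s.\ finite and
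\[
M^f_t:=f(X_t)-f(X_0)-\int_0^t\sL^bf(X_s)\rd s
\]
is a martingale. Our purpose is to give a simple proof of the main theorem of Chen and Wang \cite{CW}.

\begin{thm}\label{T:main}
The following hold for every $x\in\R^d$.
\begin{enumerate}
\item[\rm(i)] SDE \eqref{e:sde} has a weak solution with $X_0=x$, and all such solutions have the same law $\bbP_x$ on $\D$.
\item[\rm(ii)] The martingale problem for $(\sL^b,C_c^\infty(\R^d))$ from $x$ has $\bbP_x$ as its only solution.
\item[\rm(iii)] There is a process $Y$ on $\D$, not depending on $x$, such that the coordinate process and $Y$ form a weak solution of \eqref{e:sde} under $\bbP_x$.
\end{enumerate}
\end{thm}

The proof also gives a dominated convergence theorem for drifts.

\begin{cor}\label{C:stab}
Suppose that $b_n\to b$ a.e.\ and $|b_n|\le h$ for some $h\in\Kato$. Then the weak solutions with drifts $b_n$ started at $x$ converge in law on $\D$ to $\bbP_x$.
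\end{cor}

Weak well-posedness goes back to Komatsu \cite{Ko} for bounded drifts, and to Podolynny and Portenko \cite{PP} for drifts in $L^p$ with $p>d/(\alpha-1)$. For Kato class drifts, Bogdan and Jakubowski \cite{BJ} constructed a fundamental solution of $\sL^b$ and proved two-sided estimates for it. Chen, Kim and Song \cite{CKS} showed that the resulting Feller process solves the martingale problem, and they found its L\'evy system. Chen and Wang build on both papers. They get uniqueness by pasting an arbitrary solution to that Feller process and expanding its resolvent, in the manner of Bass and Chen \cite{BC}. They get existence by reassembling $Y$ from the jumps of $X$. Kim and Song \cite{KS} treat measure-valued drifts, also by way of two-sided heat kernel estimates.

Later work has gone toward other classes of drifts. Jin \cite{J} and Ye \cite{Ye} prove weak well-posedness for time-dependent drifts under mixed Lebesgue or Lorentz conditions, which do not cover $\Kato$. Kinzebulatov and Madou \cite{KM} and Kinzebulatov and Yue \cite{KY} reach critical singularities through the regularity theory of $\sL^b$, with uniqueness in a restricted class of solutions.

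\medskip

The proof below uses none of these results. Beyond textbook probability, it needs only the classical upper bound for the density of $Y$. Its main point is Proposition \ref{P:major}: for $h\in\Kato$, all processes with a given initial law and an adapted drift bounded by $h(X_t)$ have their potential measures dominated by \emph{one} measure, and this measure integrates $h$. Such a process remains in the class when its drift is switched off at a stopping time. So no pasting is needed, and uniqueness does not depend on existence. Existence comes down to dominated convergence with respect to the dominating measure. The martingale problem is reduced to the SDE by an integration by parts. Stability and rotational symmetry of $Y$ enter the existence and uniqueness proofs only through Lemma \ref{L:kernel}. We do not reprove the heat kernel estimates of \cite[Corollary 1.3]{CW}, which are deduced there from Theorem \ref{T:main} and \cite{BJ,CKS}.

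Most of the ingredients have precedents. Our contraction is the adjoint of the resolvent perturbation in \cite{BC,CW}, and the $L^1$ form of the Kato condition is well known (see \cite[Section 1.1]{KY}). The dominating measure is a resolvent analogue, with absolute values, of the perturbation series in \cite{BJ}. Deriving existence from an occupation bound and compactness is Krylov's method \cite{Kr}, used for stable noise in \cite{Z,J}. The closest argument of this kind that we know is Ye's \cite{Ye}, which combines a stopped occupation estimate for adapted drifts with a Duhamel formula. Freezing the drift and averaging over the future noise, as in Lemma \ref{L:formula}, is a familiar device in regularization by noise; see for example \cite{BDG}. The induction in Theorem \ref{T:uniq} is that of \cite[Theorem 4.4.2]{EK}. The exponential martingale in Theorem \ref{T:mp} is classical \cite[Theorem II.2.42]{JS}, and the noise is also identified through its characteristic function in \cite{PP,CW,KY}. What we add is the common majorant and the short route to Theorem \ref{T:main} that it allows.

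Sections \ref{S:2} and \ref{S:3} treat uniqueness and existence for the SDE. Section \ref{S:4} deals with the martingale problem and concludes the proofs of Theorem \ref{T:main} and Corollary \ref{C:stab}.

\section{Uniqueness of weak solution}\label{S:2}

In this section the initial distribution is arbitrary.

\begin{thm}\label{T:uniq}
Two weak solutions of \eqref{e:sde} with the same initial distribution have the same law.
\end{thm}

We begin with the kernels of the stable process. The letter $C$ denotes constants that depend only on $d$ and $\alpha$. Let $p_t=p_t^{(d)}$ be the smooth density of $Y_t$. By \cite[Theorem 2.1]{BG} and scaling, in every dimension
\[
p_t(z)\le Ct\,(t^{1/\alpha}+|z|)^{-d-\alpha}.
\]
By subordination, $p_t^{(d)}$ is a mixture of Gaussian densities whose mixing law does not depend on $d$. Differentiating the Gaussians gives the well-known identity $\nabla p_t^{(d)}(z)=-2\pi z\,p_t^{(d+2)}(z,0,0)$. Hence
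\begin{equation}\label{e:p}
p_t(z)+|\nabla p_t(z)|\le C\,(t+t^{1-1/\alpha})\,(t^{1/\alpha}+|z|)^{-d-\alpha}.
\end{equation}
For $\lambda\ge1$ define
\[
r_\lambda:=\int_0^\infty\e^{-\lambda t}p_t\rd t,\qquad
\ell_\lambda:=\int_0^\infty\e^{-\lambda t}\nabla p_t\rd t,\qquad
k_\lambda:=\int_0^\infty\e^{-\lambda t}\big(p_t+|\nabla p_t|\big)\rd t .
\]
Thus $r_\lambda+|\ell_\lambda|\le k_\lambda$. Also $k_\lambda\in L^1(\R^d)$, because $\|\nabla p_t\|_{L^1}\le Ct^{-1/\alpha}$ and $\alpha>1$. For a function $h\ge0$ we write $\|v\|_h:=\int_{\R^d}|v|\,h\rd y$.

\begin{lemma}\label{L:kernel}
Let $0\le h\in\Kato$. There is $\lambda_0=\lambda_0(h)\ge1$ such that, for all $\lambda\ge\lambda_0$ and all finite positive measures $\nu$,
\begin{equation}\label{e:half}
\|k_\lambda*\nu\|_h\le\tfrac12\,\nu(\R^d).
\end{equation}
In particular, the operator $Kv:=k_\lambda*(hv)$ satisfies $\|Kv\|_h\le\frac12\|v\|_h$.
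\end{lemma}

\begin{proof}
We integrate \eqref{e:p} in two ways. First use $\e^{-\lambda t}t\le t^{1-1/\alpha}$ and substitute $t=|z|^\alpha s$. The integral in $s$ converges since $d+1>\alpha$. Second, drop $t^{1/\alpha}$ from the last factor of \eqref{e:p}. The two bounds obtained are
\[
k_\lambda(z)\le C|z|^{\alpha-1-d}\qquad\text{and}\qquad k_\lambda(z)\le C\lambda^{-1}|z|^{-d-\alpha}.
\]
Therefore, for every $z\in\R^d$ and $\rho>0$,
\[
\int_{\R^d}k_\lambda(y-z)h(y)\rd y\le CM_h(\rho)+\frac C\lambda\int_{|y-z|\ge\rho}\frac{h(y)}{|y-z|^{d+\alpha}}\rd y .
\]
Fix $\rho$ with $CM_h(\rho)\le1/4$. The integral of $h$ over any ball of radius $\rho$ is at most $\rho^{d+1-\alpha}M_h(\rho)$. Summing over a lattice of small cubes, we see that the last integral is bounded in $z$. So the right side is at most $1/2$ for all $z$ once $\lambda$ is large. Integrating against $\nu(\mathrm{d}z)$ gives \eqref{e:half}. For the last assertion take $\nu=h|v|\rd y$.
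\end{proof}

Next we consider general adapted drifts. We say that $X$ \emph{has drift $\beta$ and initial law $\mu$} if
\[
X_t=X_0+Y_t+\int_0^t\beta_s\rd s,
\]
where $Y$ is a stable process, $X_0$ is $\F_0$-measurable with law $\mu$, and $\beta$ is progressively measurable with $\int_0^t|\beta_s|\rd s<\infty$ a.s.\ for all $t$. A function $u$ is the \emph{$\lambda$-potential density} of $X$ if
\[
\E\int_0^\infty\e^{-\lambda t}g(X_t)\rd t=\int_{\R^d}g\,u\rd y\qquad\text{for all }g\ge0 .
\]

\begin{lemma}\label{L:formula}
Let $X$ have drift $\beta$ and initial law $\mu$. Let $\lambda\ge1$, and suppose that
\begin{equation}\label{e:int}
\E\int_0^\infty\e^{-\lambda s}|\beta_s|\rd s<\infty .
\end{equation}
Then $X$ has the $\lambda$-potential density
\begin{equation}\label{e:formula}
u(y)=r_\lambda*\mu(y)-\E\int_0^\infty\e^{-\lambda s}\,\beta_s\cdot\ell_\lambda(y-X_s)\rd s .
\end{equation}
\end{lemma}

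\begin{proof}
Fix $g\in C_c^\infty(\R^d)$ and $t>0$. The path
\[
s\longmapsto X_s+Y_t-Y_s=X_0+Y_t+\int_0^s\beta_r\rd r
\]
is absolutely continuous on $[0,t]$. By the fundamental theorem of calculus,
\[
g(X_t)=g(X_0+Y_t)+\int_0^t\beta_s\cdot\nabla g(X_s+Y_t-Y_s)\rd s .
\]
Given $\F_s$, the variable $X_s+Y_t-Y_s$ has density $p_{t-s}(\cdot-X_s)$. Taking expectations and integrating by parts in $y$, we get
\[
\E g(X_t)=\int_{\R^d}g(y)\,p_t*\mu(y)\rd y-\int_0^t\E\int_{\R^d}g(y)\,\beta_s\cdot\nabla p_{t-s}(y-X_s)\rd y\rd s .
\]
Multiply by $\e^{-\lambda t}=\e^{-\lambda s}\e^{-\lambda(t-s)}$ and integrate in $t$. By \eqref{e:int} and $k_\lambda\in L^1$, Fubini's theorem applies and \eqref{e:formula} defines an integrable function $u$. The result is $\E\int_0^\infty\e^{-\lambda t}g(X_t)\rd t=\int gu\rd y$. This suffices, since finite signed measures are determined by $C_c^\infty(\R^d)$.
\end{proof}

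\begin{prop}\label{P:major}
Let $1\le h\in\Kato$ and $\lambda\ge\lambda_0(h)$, and let $\mu$ be a probability measure on $\R^d$. There is a function $w\ge0$ with $\int hw\rd y\le1$ such that
\begin{equation}\label{e:major}
\E\int_0^\infty\e^{-\lambda t}g(X_t)\rd t\le\int_{\R^d}g\,w\rd y\qquad\text{for all }g\ge0,
\end{equation}
whenever $X$ has initial law $\mu$ and a drift satisfying $|\beta_s|\le h(X_s)$ for all $s$.
\end{prop}

\begin{proof}
Define
\[
w:=\sum_{j=0}^\infty K^j(k_\lambda*\mu).
\]
By Lemma \ref{L:kernel}, $\|w\|_h\le\sum_{j\ge0}2^{-j-1}=1$.

(i) Suppose first that \eqref{e:int} holds, so that the measure
\[
\nu(B):=\E\int_0^\infty\e^{-\lambda s}|\beta_s|\,\id_B(X_s)\rd s
\]
is finite. By \eqref{e:formula}, the potential density satisfies $0\le u\le k_\lambda*\mu+k_\lambda*\nu$ a.e. Hence $\|u\|_h<\infty$ by \eqref{e:half}. The bound on $\beta$ gives $\nu(\mathrm{d}y)\le h(y)u(y)\rd y$, and so
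\[
u\le k_\lambda*\mu+Ku .
\]
As $K$ preserves order, iteration yields $u\le w+K^Nu$ for every $N$. Since $\|K^Nu\|_h\le2^{-N}\|u\|_h\to0$, we get $u\le w$ a.e., which is \eqref{e:major}.

(ii) In general, let $\tau_n:=\inf\{t:\int_0^t|\beta_s|\rd s\ge n\}$ and
\[
X^n_t:=X_0+Y_t+\int_0^t\beta_s\id_{\{s<\tau_n\}}\rd s .
\]
The drift of $X^n$ satisfies \eqref{e:int}. It is bounded by $h(X^n_s)$, because $X^n=X$ before $\tau_n$ and the drift vanishes afterwards. Applying (i) to $X^n$ gives
\[
\E\int_0^{\tau_n}\e^{-\lambda t}g(X_t)\rd t\le\E\int_0^\infty\e^{-\lambda t}g(X^n_t)\rd t\le\int_{\R^d}g\,w\rd y .
\]
Since $\tau_n\uparrow\infty$ a.s., monotone convergence finishes the proof.
\end{proof}

\noindent{\bf Proof of Theorem \ref{T:uniq}.}
Let $X$ and $X'$ be weak solutions with initial law $\mu$, under probability measures $\bbP$ and $\bbP'$.

(i) Take $h=1+|b|$ and $\lambda\ge\lambda_0(h)$. Proposition \ref{P:major} with $g=h$ gives $\E\int_0^\infty\e^{-\lambda t}h(X_t)\rd t\le1$. So Lemma \ref{L:formula} applies, and $X$ has a $\lambda$-potential density $u$ with $\|u\|_h\le1$ and
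\[
u(y)=r_\lambda*\mu(y)-\int_{\R^d}\ell_\lambda(y-z)\cdot b(z)\,u(z)\rd z\qquad\text{for a.e. }y .
\]
The same is true of the $\lambda$-potential density $u'$ of $X'$. Subtracting, we find $|u-u'|\le K|u-u'|$, so that
\[
\|u-u'\|_h\le\tfrac12\|u-u'\|_h<\infty .
\]
Thus $u=u'$ a.e. For bounded continuous $g$, the right continuous functions $t\mapsto\E g(X_t)$ and $t\mapsto\E'g(X'_t)$ therefore have the same Laplace transform on $[\lambda_0,\infty)$. Hence $X_t$ and $X'_t$ have the same law for every $t$.

(ii) Suppose that $(X_{t_1},\dots,X_{t_m})$ and $(X'_{t_1},\dots,X'_{t_m})$ have the same law, where $t_1<\dots<t_m=s$, and let $t>s$. For a bounded function $\varphi>0$, put $H=\varphi(X_{t_1},\dots,X_{t_m})$ and define $H'$ likewise. Because $H$ is $\F_s$-measurable, $(X_{s+\cdot},\,Y_{s+\cdot}-Y_s)$ is a weak solution for the filtration $(\F_{s+\cdot})$ under the probability measure $H\rd\bbP/\E H$. The same construction applies to $X'$, and the two new solutions have the same initial law by hypothesis. By (i),
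\[
\E[Hg(X_t)]=\E'[H'g(X'_t)]
\]
for all bounded $g$. Every bounded $\varphi$ is a difference of two strictly positive bounded functions, so the laws also agree at the times $t_1,\dots,t_m,t$. By induction all finite-dimensional distributions agree. \qed

\section{Existence of weak solution}\label{S:3}

\begin{thm}\label{T:exist}
For every $x\in\R^d$, SDE \eqref{e:sde} has a weak solution with $X_0=x$.
\end{thm}

The theorem follows from the fact that solvability is preserved under dominated limits of drifts.

\begin{lemma}\label{L:closure}
Let $1\le h\in\Kato$, and let $b_n\to b$ a.e.\ with $|b_n|\le h$. Suppose that $(X^n,Y^n)$ is a weak solution of \eqref{e:sde} with drift $b_n$ and $X^n_0=x$. Then a subsequence of $(X^n)$ converges in law on $\D$ to a weak solution with drift $b$ started at $x$.
\end{lemma}

\begin{proof}
Take $w$ from Proposition \ref{P:major}, with $\lambda=\lambda_0(h)$ and $\mu=\delta_x$. Then for all $n$, $t$ and $g$,
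\begin{equation}\label{e:occ}
\E\int_0^t|g(X^n_s)|\rd s\le\e^{\lambda t}\|g\|_w .
\end{equation}
Since $\int hw\rd y\le1$, the measure $w\rd y$ is finite, $\|b\|_w\le1$, and $\|b_n-b\|_w\to0$ by dominated convergence. Let $\tilde b$ denote a bounded continuous vector field. Such fields are dense in $L^1(w\rd y)$, so $\|b-\tilde b\|_w$ can be made as small as we please. Put $A^n_t:=\int_0^tb_n(X^n_s)\rd s$. Applying \eqref{e:occ} to $g=b_n-\tilde b$, we get
\begin{equation}\label{e:approx}
\limsup_{n\to\infty}\ \E\sup_{s\le t}\Big|A^n_s-\int_0^s\tilde b(X^n_r)\rd r\Big|\le\e^{\lambda t}\|b-\tilde b\|_w .
\end{equation}

(i) \emph{Compactness.} The integral in \eqref{e:approx} is Lipschitz in $s$ with constant $\sup|\tilde b|$. It follows that
\[
\lim_{\delta\downarrow0}\,\limsup_{n\to\infty}\ \E\sup_{r,s\le t,\ |r-s|\le\delta}|A^n_s-A^n_r|\le2\e^{\lambda t}\|b-\tilde b\|_w .
\]
The left side does not depend on $\tilde b$, so it is $0$. As $A^n_0=0$, the sequence $(A^n)$ is tight in $C([0,\infty);\R^d)$ by the usual criterion \cite[Theorem 7.3]{Bi}. The $Y^n$ all have the same law. By the theorems of Prokhorov and Skorokhod, we may pass to a subsequence and change the probability space so that
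\[
(Y^n,A^n)\to(Y,A)\quad\text{a.s.\ in }\D\times C([0,\infty);\R^d).
\]
Then $X^n=x+Y^n+A^n$ converges a.s.\ in $\D$ to $X:=x+Y+A$. The limit $Y$ has the law of a stable process and so has no fixed discontinuity. Hence $(Y^n_t,A^n_t)\to(Y_t,A_t)$ a.s.\ for each fixed $t$.

(ii) \emph{The noise.} For $r_1,\dots,r_m\le s<t$, the increment $Y^n_t-Y^n_s$ is independent of $(Y^n_{r_j},A^n_{r_j})_{j\le m}$, and independence passes to the limit. So \eqref{e:stable} holds for the filtration generated by $(Y,A)$. By right continuity it also holds for the usual augmentation of this filtration.

(iii) \emph{The drift.} By bounded convergence, \eqref{e:occ} holds with $X$ in place of $X^n$ when $g$ is bounded and continuous. This is an inequality between two finite measures, so it extends to all $g$. In particular $\E\int_0^t|b(X_s)|\rd s<\infty$. This inequality for $g=b-\tilde b$, together with \eqref{e:approx} and Fatou's lemma, gives
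\[
\E\Big|A_t-\int_0^tb(X_s)\rd s\Big|
\le\E\Big|A_t-\int_0^t\tilde b(X_s)\rd s\Big|+\E\int_0^t|b-\tilde b|(X_s)\rd s
\le2\e^{\lambda t}\|b-\tilde b\|_w .
\]
Again the left side must be $0$. By continuity in $t$, almost surely $A_t=\int_0^tb(X_s)\rd s$ for all $t$. Thus $(X,Y)$ is a weak solution.
\end{proof}

\noindent{\bf Proof of Theorem \ref{T:exist}.}
If $b$ is bounded and Lipschitz, Picard iteration along each path of $Y$ gives an adapted solution. If $b$ is bounded, apply Lemma \ref{L:closure} to mollifications of $b$, with $h=1+\sup|b|$. In general, apply it once more, to $b_n=b\,\id_{\{|b|\le n\}}$ with $h=1+|b|$. \qed

\section{Martingale problem}\label{S:4}

The noise can be read off from the path of a solution. Let $X$ be the coordinate process on $\D$, and let $\Omega_0$ be the set of paths with $\int_0^t|b(X_s)|\rd s<\infty$ for all $t$. Define
\begin{equation}\label{e:Y}
Y_t:=X_t-X_0-\int_0^tb(X_s)\rd s\quad\text{on }\Omega_0,\qquad Y_t:=0\quad\text{off }\Omega_0 .
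\end{equation}
Every path of $Y$ is rcll, and the definition involves no measure or starting point. Given a probability measure on $\D$, we use the usual augmentation of the filtration of $X$. This does not affect the martingale property of right continuous processes.

\begin{thm}\label{T:mp}
The law of a weak solution of \eqref{e:sde} started at $x$ solves the martingale problem for $(\sL^b,C_c^\infty(\R^d))$ from $x$. Conversely, under any solution $\bfQ$ of this martingale problem, the pair $(X,Y)$ given by \eqref{e:Y} is a weak solution.
\end{thm}

\begin{proof}
For a weak solution and $f\in C_c^\infty(\R^d)$, It\^o's formula expresses $M^f$ as the integral of $f(X_{s-}+z)-f(X_{s-})$ against the compensated jump measure of the noise. This integrand is bounded by a multiple of $1\wedge|z|$, so $M^f$ is a square integrable martingale. Being adapted to the filtration of $X$, it is a martingale for that filtration as well.

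Conversely, let $\bfQ$ solve the martingale problem. Choose $f\in C_c^\infty(\R^d)$ with $f(y)=y_j$ for $|y|<m$. Since $\Delta^{\alpha/2}f$ is bounded, $\int_0^t|b_j(X_s)|\id_{\{|X_s|<m\}}\rd s<\infty$ a.s. Each path is bounded on $[0,t]$, so $\bfQ(\Omega_0)=1$. Hence \eqref{e:sde} holds, and $\tau_n:=\inf\{t:\int_0^t|b(X_s)|\rd s\ge n\}$ increases to $\infty$ a.s. It remains to check \eqref{e:stable}.

Fix $\xi\in\R^d$. Let $f(y)=\e^{\im\xi\cdot y}$ and $f_m(y)=f(y)\chi(y/m)$, where $\chi\in C_c^\infty(\R^d)$ equals $1$ on the unit ball. The $f_m$ are bounded in $C_b^2(\R^d)$. So, by \eqref{e:gen}, the functions $f_m$, $\nabla f_m$ and $\Delta^{\alpha/2}f_m$ converge boundedly and pointwise to $f$, $\nabla f$ and $-|\xi|^\alpha f$. Consequently the martingales $M^{f_m}_{t\wedge\tau_n}$ converge boundedly as $m\to\infty$, for each $t$ and $n$. It follows that
\[
M^f_t=\e^{\im\xi\cdot X_t}-\e^{\im\xi\cdot x}-\int_0^t\big(\im\xi\cdot b(X_s)-|\xi|^\alpha\big)\e^{\im\xi\cdot X_s}\rd s
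\]
is a local martingale. The process
\[
V_t:=\exp\Big(t|\xi|^\alpha-\im\xi\cdot x-\im\xi\cdot\int_0^tb(X_s)\rd s\Big)
\]
is continuous and of finite variation, and integration by parts gives $\mathrm{d}\big(V_t\e^{\im\xi\cdot X_t}\big)=V_t\rd M^f_t$. Therefore
\[
V_t\,\e^{\im\xi\cdot X_t}=\exp\big(\im\xi\cdot Y_t+t|\xi|^\alpha\big)
\]
is a local martingale. It is bounded on bounded time intervals, so it is a martingale. This is exactly \eqref{e:stable}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{T:main}.}
Part (i) is the combination of Theorems \ref{T:uniq} and \ref{T:exist}. By Theorem \ref{T:mp}, the solutions of the martingale problem from $x$ are precisely the laws of weak solutions started at $x$. So (ii) follows from (i). Part (iii) is Theorem \ref{T:mp} for $\bfQ=\bbP_x$, with $Y$ given by \eqref{e:Y}. \qed

\medskip

\noindent{\bf Proof of Corollary \ref{C:stab}.}
Apply Lemma \ref{L:closure} with $1+h$ in place of $h$. Every subsequence of the solutions has a further subsequence that converges in law to a weak solution with drift $b$ started at $x$. By Theorem \ref{T:uniq}, each such limit has law $\bbP_x$. \qed

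\end{document}
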